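\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\conv}{\textup{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\title{Linear stability for the fractional superadditive volume inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Barthe and Madiman proved that volume is fractionally superadditive under Minkowski addition, and Meyer determined the cases of equality. We prove a stability theorem that contains Meyer's results as the case of zero deficit. In dimension one it is an analogue of Freiman's $3k-4$ theorem for fractional partitions: a deficit $\delta$ below a threshold forces the sum of the sets to fill its convex hull up to measure $O(\delta/\omega)$, where $\omega$ is the least weight with which the partition separates two indices. For every fractional partition, the threshold and the bound are optimal up to an absolute constant. As the relative deficit tends to zero the bound becomes $(1+o(1))\delta/\omega$, and the constant $1$ is best possible. In dimension $n\geq2$ we show that the deficit is never below the threshold. No constant depends on the number of sets or on the dimension.
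\end{abstract}
\textbf{Classification Code.} 52A40, 11P70

\section{Introduction}

For nonempty compact sets $A,B\subset\R^n$, the Brunn-Minkowski-Lyusternik inequality gives $|A+B|^{1/n}\geq|A|^{1/n}+|B|^{1/n}$, where $|\cdot|$ is Lebesgue measure. In particular volume is superadditive. This paper concerns near equality in the fractional form of this superadditivity. We write $[m]=\{1,\dots,m\}$ and $A_S=\sum_{i\in S}A_i$. Three lines of earlier work lead to the problem.

\textbf{1. Fractional Brunn-Minkowski inequalities:} Bobkov, Madiman and Wang \cite{BMW} conjectured that $|\cdot|^{1/n}$ is fractionally superadditive on compact sets. This fails for $n\geq7$ \cite{FMMZ,FLZ}. Without the exponent the inequality is true in all dimensions. The leave-one-out case goes back to Gyarmati, Matolcsi and Ruzsa \cite{GMR1} for integers and to \cite{FMMZ} for volume, and the general case is Theorem \ref{BM} below.

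\textbf{2. Stability for two summands:} Let $A,B\subset\R$ be compact and put $\delta=|A+B|-|A|-|B|$. The continuous form of Freiman's $3k-4$ theorem, which follows from work of Ruzsa \cite{Ruzsa} (see also \cite{deRoton}), says that if $\delta<\min(|A|,|B|)$, then each of $A$ and $B$ misses at most measure $\delta$ of its convex hull. For two summands in $\R^n$, sharp stability is due to Figalli, van Hintum and Tiba \cite{FHT}. These theorems need summands of positive measure. In a fractional inequality the summands may all be null sets while the sums $A_S$ have positive measure.

\textbf{3. Stability for submodular functions:} Jakhar, Kurri, Chillara and Prabhakaran \cite{JKCP} studied equality and near equality in the fractional subadditivity of submodular functions. The separation parameter $\omega$ defined below appears in their work. Their results do not apply here, because $S\mapsto|A_S|$ need not be supermodular \cite{FMMZ}.

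\begin{theorem}[Barthe and Madiman \cite{BM}]\label{BM}
If $(\G,\beta)$ is a fractional partition of $[m]$ and $A_1,\dots,A_m\subset\R^n$ are nonempty and compact, then
\[
\delta:=|A_{[m]}|-\sum_{S\in\G}\beta(S)|A_S|\geq0.
\]
\end{theorem}

Following \cite{Meyer}, we say that the \emph{translated partition is trivial} if every $S\in\G$ contains either all or none of the indices $i$ for which $A_i$ has more than one point.

\begin{theorem}[Meyer \cite{Meyer}]\label{Meyer}
We have $\delta=0$ if and only if $|A_{[m]}|=0$, or the translated partition is trivial, or $n=1$ and $A_S$ is an interval for every $S\in\G$.
\end{theorem}

We replace this characterization by a lower bound for $\delta$. Let $m\geq2$, and define
\[
w_{ij}=\sum_{S\in\G:\ j\in S,\ i\notin S}\beta(S),\qquad \omega=\min_{i\neq j}w_{ij}.
\]
For example, the uniform partition by all $k$-element sets has $\omega=(m-k)/(m-1)$. One can always arrange $\omega>0$ by merging indices which $\G$ never separates, unless only one index is left. For sets on the line put
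\begin{equation}\label{ad}
a_i=\operatorname{diam}A_i,\qquad a=\sum_{i=1}^m a_i,\qquad d=a-\max_i a_i.
\end{equation}
The ratio $d/a$ vanishes exactly when all the sets but one are points.

\begin{theorem}\label{main}
Let $(\G,\beta)$ be a fractional partition of $[m]$, and let $A_1,\dots,A_m\subset\R$ be nonempty compact sets with $a>0$. Then
\[
\delta\geq c\,\omega\,\min\left\{\frac da\,|A_{[m]}|,\ \ |\conv(A_{[m]})\setminus A_{[m]}|\right\},
\]
where $c=10^{-8}$. The inequality also holds with $c=1/(7m)$.
\end{theorem}

Thus a deficit below $c\,\omega(d/a)|A_{[m]}|$ forces $A_{[m]}$ to be within measure $\delta/(c\omega)$ of an interval. The partial sums are then close to intervals as well, because of the identity
\begin{equation}\label{gaps}
\sum_{S\in\G}\beta(S)\,|\conv(A_S)\setminus A_S|=\delta+|\conv(A_{[m]})\setminus A_{[m]}|.
\end{equation}
Near equality we can identify the optimal constant.

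\begin{theorem}\label{sharp}
There are absolute constants $c_1,C>0$ such that, in the setting of Theorem \ref{main}, if $0<\delta<c_1\omega(d/a)|A_{[m]}|$, then
\[
|\conv(A_{[m]})\setminus A_{[m]}|\leq\left(1+\frac{C}{\log(\omega d/\delta)}\right)\frac{\delta}{\omega}.
\]
\end{theorem}

In higher dimensions only the first alternative of Theorem \ref{main} survives.

\begin{theorem}\label{high}
Let $n\geq2$, let $(\G,\beta)$ be a fractional partition of $[m]$, and let $A_1,\dots,A_m\subset\R^n$ be nonempty compact sets. Let $a_i$ be the width of $A_i$ in any fixed direction, and define $a$ and $d$ as in \eqref{ad}. If $a>0$, then
\[
\delta\geq c\,\omega\,\frac da\,|A_{[m]}|,
\]
with the same constants $c$ as in Theorem \ref{main}.
\end{theorem}

For \emph{every} fractional partition with $\omega>0$, examples show that Theorems \ref{main} and \ref{high} fail for $c>1$, and that the leading constant $1$ in Theorem \ref{sharp} cannot be lowered (Section \ref{examples}). Theorem \ref{Meyer} is the case $\delta=0$ of our results (Section \ref{equality}). We do not determine the best absolute constant $c$. We also do not know whether the logarithmic term in Theorem \ref{sharp} can be removed, as it can for two summands under Ruzsa's hypothesis.

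The proofs combine the decomposition of sumsets used in \cite{GMR1,BM}, reduction modulo a period as in \cite{Ruzsa}, and an entropy inequality of Pl\"unnecke type. The main difficulty is to lose no factor depending on $m$.

\section{Notation and definitions}\label{notation}

\begin{definition}
A \emph{fractional cover} of a finite set $L$ is a nonnegative function $\alpha$ on the subsets of $L$ with $\sum_{V\ni i}\alpha(V)\geq1$ for all $i\in L$. It is a \emph{fractional partition} if equality holds for all $i$. In the notation $(\G,\beta)$, the collection $\G$ consists of the nonempty sets of positive weight, and sums over $S$ run over $\G$.
\end{definition}

A fractional cover $\alpha$ can be \emph{thinned} to a fractional partition: keep each $i\in V$ independently with probability $1/\sum_{W\ni i}\alpha(W)$, and distribute the weight of $V$ over its subsets accordingly. Thinning does not increase $\sum_V\alpha(V)h(V)$ for any increasing set function $h$.

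\textbf{Reduction to integers.} Until Section \ref{sechigh} we have $n=1$ and $\omega>0$. Replace each $A_i$ by the union of the intervals $[t/k,(t+1)/k]$, $t\in\Z$, that meet it. The new $A_S$ lies between the old $A_S$ and its $(m/k)$-neighbourhood, so all measures and diameters converge as $k\to\infty$. Theorems \ref{main} and \ref{sharp} are invariant under translations and common dilations. We may therefore assume that each $A_i$ is a finite union of intervals $[t,t+1]$ with $t\in\Z$, that $\min A_i=0$, and that $a_i$ is a positive multiple of $100$. We number the sets so that $a_1$ is the largest diameter, and write $a_V=\sum_{i\in V}a_i$ and $V^c=[m]\setminus V$.

From now on $[x,y)$ denotes an interval of integers, and $\#$ denotes cardinality. Put
\[
B_i=A_i\cap\Z,\qquad B_V=\sum_{i\in V}B_i,\qquad E_S=\{t\in\Z:[t,t+1]\subset A_S\},
\]
with $B_\varnothing=\{0\}$, and
\[
E=E_{[m]},\qquad R=[0,a)\setminus E,\qquad v=\#E,\qquad g=\#R.
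\]
Then $0,a_V\in B_V$, $E_S\subset[0,a_S)$, $\#E_S=|A_S|$ and $B_S=E_S\cup(E_S+1)$. Thus $v=|A_{[m]}|$ and $g=|\conv(A_{[m]})\setminus A_{[m]}|$. For disjoint $S$ and $V$ we have
\begin{equation}\label{incl}
E_S+B_V\subset E_{S\cup V}\subset E.
\end{equation}
The failure of $E$ to be invariant under the summands in $V$ is recorded by the sets
\[
D_V=\{z\in E:z+B_V\not\subset E\},\qquad D'_V=\{z\in E:z-a_V+B_V\not\subset E\},
\]
which increase with $V$. The \emph{reflection} $A_i\mapsto a_i-A_i$ preserves $\delta$. It acts on $[0,a)$ by $z\mapsto a-1-z$, and it exchanges the roles of $D_V$ and $D'_V$.

Given a modulus $N$, we write $\overline X$ for the image of $X\subset\Z$ in $\Z_N=\Z/N\Z$. We will use Kneser's theorem \cite{Kneser}: nonempty compact subsets $X,Y$ of the circle $\R/N\Z$ satisfy $|X+Y|\geq\min(N,|X|+|Y|)$. Applied to $P+[0,1]$ and $-A_L$, whose sum is $(P-B_L)+[0,1]$, it gives
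\begin{equation}\label{kneser}
\#(P-B_L)\geq\min\{N,\ \#P+\#\overline{E_L}\}\qquad(\varnothing\neq P\subset\Z_N,\ \varnothing\neq L\subset[m]).
\end{equation}

\section{Initial observations}\label{initial}

We begin with a short form of the proof of Theorem \ref{BM}, which also shows where the deficit is located. Fix $S$, and remove from $[0,a)$ pairwise disjoint intervals, one of length $a_i$ for each $i\notin S$. Let $Z$ be what remains. The increasing bijection $f:[0,a_S)\to Z$ has the form $f(u)=u+a_V$, where $V\subset S^c$ indexes the removed intervals to the left of $f(u)$. By \eqref{incl},
\begin{equation}\label{embed}
f(E_S)\subset E\cap Z.
\end{equation}

An ordering of $[m]$ cuts $[0,a)$ into consecutive \emph{windows} $I_j$ of lengths $a_j$, arranged in that order. Put $I_S=\bigcup_{j\in S}I_j$, let $f_S$ be the map above for $Z=I_S$, and let $F_S=(E\cap I_S)\setminus f_S(E_S)$. Every window belongs to sets $S$ of total weight $1$, so
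\begin{equation}\label{sweep}
\delta=\sum_S\beta(S)\,\#F_S\qquad\text{for every ordering.}
\end{equation}
The same argument proves the following more general fact:
\begin{equation}\label{relaxed}
\begin{gathered}
\text{if }X_S\subset[0,a_S)\text{ and }X_S+a_V\subset Y\text{ for all }S\text{ and all }V\subset S^c,\\
\text{then }\sum_S\beta(S)\,\#X_S\leq\#Y.
\end{gathered}
\end{equation}
Now let $j\in S$ and $z\in(E\cap I_j)\setminus F_S$. Then $z\in E_S+a_V$, where $V$ consists of the indices outside $S$ that precede $j$. Hence
\begin{equation}\label{certify}
\text{if all indices of }W\subset S^c\text{ come after }j,\text{ then }z\in E_{W^c}\text{ and }z\notin D_W.
\end{equation}

\begin{lemma}\label{single}
For every $i$, each of the sets
\[
(E\setminus E_{[m]\setminus\{i\}})\cap[0,a-a_i),\qquad D_{\{i\}}\cap[0,a-a_i),\qquad D'_{\{i\}}\cap[a_i,a)
\]
has at most $\delta/\omega$ elements.
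\end{lemma}

\begin{proof}
Put $i$ last. A point of either of the first two sets lies in a window $I_j$ with $j\neq i$. By \eqref{certify} it belongs to $F_S$ whenever $j\in S$ and $i\notin S$, and these $S$ have total weight at least $\omega$. Apply \eqref{sweep}. The third bound follows from the second by reflection.
\end{proof}

The next lemma compares different parts of $E$.

\begin{lemma}\label{exchange}
Fix an ordering and a set $K\subset[m]$. Let $I_i'$, $i\in K$, be pairwise disjoint intervals, where $I_i'$ has length $a_i$ and lies in a window $I_{j(i)}$ with $j(i)\notin K$. Then
\[
\sum_{i\in K}\big(\#(E\cap I_i')-\#(E\cap I_i)\big)=\sum_{i\in K}\big(\#(R\cap I_i)-\#(R\cap I_i')\big)\leq\frac{\delta}{\omega}.
\]
\end{lemma}

\begin{proof}
Let $\Delta_i$ be the $i$th term, which is the same in both sums. Given $S$, let $K_S$ be the set of $i\in K$ with $\Delta_i>0$, $i\notin S$ and $j(i)\in S$. Remove from $[0,a)$ the intervals $I_i'$ for $i\in K_S$ and the windows $I_i$ for $i\in S^c\setminus K_S$. These intervals are disjoint, so \eqref{embed} gives
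\[
\#E_S\leq\#(E\cap I_S)-\sum_{i\in K_S}\Delta_i.
\]
Multiplying by $\beta(S)$ and summing, we get $\delta\geq\sum_{i\in K}w_{i,j(i)}\max(\Delta_i,0)\geq\omega\sum_{i\in K}\Delta_i$.
\end{proof}

As a consequence, it suffices to count the points of $R$ away from the two ends.

\begin{lemma}\label{ends}
Let $\ell=d/20$ and $g_0=\#(R\cap[\ell,a-\ell))$. Then $g\leq\delta/\omega+3g_0$.
\end{lemma}

\begin{proof}
Put $g_-=\#(R\cap[0,\ell))$ and $g_+=\#(R\cap[a-\ell,a))$, so that $g=g_-+g_0+g_+$.

Suppose first that $a_i\geq2\ell$ for some $i\neq1$. Put $1$ first and $i$ last. If $S$ contains $1$ or $i$, then $a_S\geq2\ell$. By \eqref{incl}, $[0,a_S)\setminus E_S$ then contains the disjoint sets $R\cap[0,\ell)$ and $(R\cap[a-\ell,a))-a_{S^c}$. Therefore
\[
\#F_S=(a_S-\#E_S)-\#(R\cap I_S)\geq g_-+g_+-\#(R\cap I_S).
\]
This is at least $g_--g_0$ if $i\in S$ and $1\notin S$, and at least $g_+-g_0$ if $1\in S$ and $i\notin S$. Since also $\#F_S\geq0$, \eqref{sweep} gives $\delta\geq\omega(g_-+g_+-2g_0)$, as required.

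Now suppose that $a_i<2\ell$ for all $i\neq1$. These indices have total length $20\ell$. Taking them from the shortest upwards, form two disjoint sets $K_-$ and $K_+$, each of total length in $[\ell,3\ell)$. Let $K=K_-\cup K_+$, and put $K_-$ first and $K_+$ last. The other windows lie in $[\ell,a-\ell)$. Their total length exceeds $2a_K$, and each is at least as long as every member of $K$.

Pack intervals $I_i'$ of lengths $a_i$, $i\in K$, into these windows in order of decreasing length, moving to a new window whenever the next interval does not fit. Every window that we leave is more than half full, so the packing can be completed. Lemma \ref{exchange} gives $g_-+g_+\leq\delta/\omega+g_0$.
\end{proof}

To pass from the sums $B_V$ to the sum of all the sets we use an inequality of Pl\"unnecke type. It is proved in Section \ref{entropyproof}. Here $H$ is Shannon entropy, and logarithms are natural.

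\begin{lemma}\label{entropy}
Let $\alpha$ be a fractional partition of $L\subset[m]$. Let $X,Y$ be random variables taking finitely many values in $\Z$ or in $\Z_N$, with $X-Y\in B_L$ (modulo $N$ in the second case). Then, keeping the laws of $X$ and of $Y$, one can construct them together with random elements $\xi_i\in B_i$ so that $Y=X-\sum_{i\in L}\xi_i$ and
\[
H(Y)-H(X)\leq\sum_V\alpha(V)\Big(H\Big(X-\sum_{i\in V}\xi_i\Big)-H(X)\Big).
\]
In particular, if $X$ is uniform on a set $P$ and $X-\sum_{i\in V}\xi_i$ takes values in $P\cup\partial_V$ for each $V$, then
\begin{equation}\label{linear}
\#P\cdot\big(H(Y)-\log\#P\big)\leq\sum_V\alpha(V)\,\#\partial_V.
\end{equation}
\end{lemma}

\begin{lemma}\label{cyclic}
If $\alpha$ is a fractional cover of a nonempty set $L\subset[m]$, and $P\subset\Z_N$, then
\[
\sum_V\alpha(V)\,\#\big((P-B_V)\setminus P\big)\geq(\log2)\min\{\#P,\ N-\#P,\ \#\overline{E_L}\}.
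\]
\end{lemma}

\begin{proof}
By thinning we may assume that $\alpha$ is a fractional partition. Let $t$ be the minimum on the right. We may assume $t>0$. Put $\kappa=1+t/\#P$. By \eqref{kneser}, every nonempty $P'\subset P$ satisfies $\#(P'-B_L)\geq\#P'+t\geq\kappa\,\#P'$. The max-flow min-cut theorem then gives a pair $(X,Y)$ with $X$ uniform on $P$, with $X-Y\in B_L$ modulo $N$, and with every value of $Y$ having probability at most $1/(\kappa\,\#P)$. Thus $H(Y)\geq\log(\kappa\,\#P)$. By \eqref{linear}, the left side of the claimed inequality is at least $\#P\log(1+t/\#P)\geq t\log2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove a bound which is efficient when one of the sets is long. Since $\lceil a/a_1\rceil\leq m$, it already gives the theorem with $c=1/(7m)$.

\begin{proposition}\label{long}
With $M=\lceil a/a_1\rceil$, we have $\delta\geq\dfrac{\omega}{7M}\min\{dv/a,\ g\}$.
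\end{proposition}

\begin{proof}
We work modulo $N=a_1$. Put $L=[m]\setminus\{1\}$ and $P=\Z_N\setminus\overline E$.

\textbf{Step 1.} For a finite set $X\subset\Z$, let $X^*$ be $X$ with its least element in each residue class removed. This operation preserves inclusions and commutes with translations, and $\#X^*=\#X-\#\overline X$. Put $X_S=E_S^*-N$ if $1\in S$, and $X_S=E_S$ otherwise. Then $X_S\subset[0,a_{S\cap L})$, and $X_S+a_V\subset E^*-N$ for all $V\subset L\setminus S$. For $1\notin S$ the last inclusion holds because $E$ contains both $E_S+a_V$ and $E_S+a_V+N$. Applying \eqref{relaxed} to the index set $L$ gives $\sum_S\beta(S)\#X_S\leq\#E^*$, that is,
\[
\sum_{S\ni1}\beta(S)\big(\#\overline E-\#\overline{E_S}\big)\leq\delta.
\]
By \eqref{incl}, $(P-B_{S^c})\setminus P\subset\overline E\setminus\overline{E_S}$. The sets $S^c$ with $1\in S$, given the weights $\beta(S)/\omega$, form a fractional cover of $L$. Since $\#\overline{E_L}\leq\#\overline E=N-\#P$, Lemma \ref{cyclic} yields
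\begin{equation}\label{step1}
\delta/\omega\geq(\log2)\min\{\#P,\ \#\overline{E_L}\}.
\end{equation}

\textbf{Step 2.} A residue class that meets both $E$ and $R$ contains points $z,z+N\in[0,a)$ of which exactly one is in $E$. Then $z\in D_{\{1\}}$ or $z+N\in D'_{\{1\}}$. By Lemma \ref{single} there are at most $2\delta/\omega$ such classes. Each class has at most $M$ points in $[0,a)$, so
\begin{equation}\label{step2}
\#P\geq g/M-2\delta/\omega.
\end{equation}

\textbf{Step 3.} We claim that, after a reflection if necessary,
\[
\#(E\cap[0,d))\geq\frac{dv}{2a}-\frac{\delta}{\omega}.
\]
If $d\geq a_1$, then $[0,d)$ and its reflection cover $[0,a)$, and the claim is clear. If $d<a_1$, put $1$ last and cover the window $I_1=[d,a)$ by $\lceil a_1/d\rceil$ of its subintervals of length $d$. Lemma \ref{exchange} with $K=L$ shows that each of them contains at most $\#(E\cap[0,d))+\delta/\omega$ points of $E$. The claim follows because $\lceil a_1/d\rceil+1\leq2a/d$.

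Reflection does not change $\#E_L$, so the claim and Lemma \ref{single} give
\begin{equation}\label{step3}
\#\overline{E_L}\geq\frac{\#E_L}{M}\geq\frac{dv}{2aM}-\frac{2\delta}{\omega}.
\end{equation}
The proposition follows from \eqref{step1}, \eqref{step2} and \eqref{step3}, since $2(2+1/\log2)<7$.
\end{proof}

When all the sets are short, no single index accounts for enough of the deficit. We need a version of Lemma \ref{single} for many indices at once.

\begin{lemma}\label{windows}
Let $K\subset[m]$ satisfy $a_K\leq a/50$. There is a fractional partition $\alpha$ of $K$, depending only on $\beta$ and the numbers $a_i$, such that
\[
\sum_V\alpha(V)\,\#\big(D_V\cap[0,\tfrac{24}{25}a)\big)\leq202\,\frac{\delta}{\omega}.
\]
\end{lemma}

\begin{proof}
We will find a set $J\subset K^c$, numbers $q_j\geq0$ for $j\in J$ with sum $q\geq1/202$, and a random ordering with $K$ last, such that
\begin{equation}\label{coverage}
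\mathbb{P}(z\in I_j)\geq q_j\qquad\text{for all }j\in J\text{ and }z\in[0,\tfrac{24}{25}a).
\end{equation}
This suffices. Indeed, \eqref{certify} shows that $D_{K\setminus S}\cap I_j\subset F_S$ for $j\in S\cap J$. Put $q_S=\sum_{j\in S\cap J}q_j$. Taking expectations in \eqref{sweep}, we obtain
\[
\sum_S\beta(S)\,q_S\,\#\big(D_{K\setminus S}\cap[0,\tfrac{24}{25}a)\big)\leq\delta.
\]
For $i\in K$ we have $\sum_{S\not\ni i}\beta(S)q_S=\sum_{j\in J}q_jw_{ij}\geq q\omega$. So the weights $\beta(S)q_S/(q\omega)$ on the sets $K\setminus S$ form a fractional cover of $K$, and thinning gives $\alpha$.

The construction uses the following remark. Given a finite increasing sequence starting at $0$ with gaps at most $h$, pass repeatedly from the current term to the last term within distance $h$ of it. We call the resulting subsequence the \emph{$h$-net}. It contains the first and last terms and has gaps at most $h$. It has at most $2t/h+2$ terms in $[0,t]$, since any two consecutive gaps add up to more than $h$.

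\textbf{Case 1: the longest index $j\in K^c$ has $a_j\geq a/100$.} Order $K^c\setminus\{j\}$ arbitrarily, and take the $a_j$-net of the partial sums of the lengths. It has at most $202$ terms. Insert $j$ at a uniformly chosen one of these positions, and put $K$ last. The possible windows $I_j$ cover $[0,a-a_K)$, so \eqref{coverage} holds with $J=\{j\}$ and $q_j=1/202$.

\textbf{Case 2: $a_j<a/100$ for all $j\in K^c$.} Taking the indices of $K^c$ from the shortest upwards, form a set $\Phi$ with $a/100\leq a_\Phi<a/50$. Let $J=K^c\setminus\Phi$ and $h=\min_{j\in J}a_j$. Then $a_J>\frac{24}{25}a$, and $a_i\leq h$ for $i\in\Phi$. Order $\Phi$, and let $\mathcal N$ be the $h$-net of the partial sums of its lengths. Arrange $J$ in a cycle, and write $i^-$ for the predecessor of $i$.

For $i\in J$ and $y\in\mathcal N\cap[0,a_{i^-})$, define the ordering $(i,y)$ as follows. First comes the initial segment of $\Phi$ of length $y$, then $J$ in cyclic order starting from $i$, then the rest of $\Phi$, and finally $K$. Give each of these orderings weight $1$, and give $(i,0)$ an additional weight $a_i/h$. The total weight is at most $\sum_{i\in J}(3a_i/h+2)\leq5a_J/h$. We choose an ordering with probability proportional to its weight.

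Fix $j\in J$. As $i$ runs backwards round the cycle starting from $j$, the left endpoint of $I_j$ in the ordering $(i,0)$ takes the values $0$, $a_{j^-}$, $a_{j^-}+a_{j^{--}}$, and so on. Since $a_\Phi>a_{i^-}$, adding the allowed values of $y$ fills each gap between these values, and the final gap up to $a_J$, with steps of length at most $h$. Hence any $h$ consecutive integers in $[0,a_J)$ include a possible left endpoint of $I_j$.

If $a_j\leq z<a_J$, it follows that $z\in I_j$ for at least $\lfloor a_j/h\rfloor\geq a_j/(2h)$ of the orderings. If $0\leq z<a_j$, then $z\in I_j$ for the ordering $(j,0)$, whose weight exceeds $a_j/h$. Thus \eqref{coverage} holds with $q_j=a_j/(10a_J)$, and $q=1/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{long} we may assume that $a_1\leq a/100$. Split $[m]$ greedily into at most $101$ sets $K$ with $a_K\leq a/50$. Apply Lemma \ref{windows} to each of them, for the given sets $A_i$ and for their reflections, and add the results. We obtain a fractional partition $\alpha$ of $[m]$, supported on sets with $a_V\leq a/50$, such that
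\[
\eta:=\sum_V\alpha(V)\Big(\#\big(D_V\cap[0,\tfrac{24}{25}a)\big)+\#\big(D'_V\cap[\tfrac1{25}a,a)\big)\Big)\leq2\cdot101\cdot202\,\frac{\delta}{\omega}.
\]
Let $I=[\frac1{25}a,\frac{24}{25}a)$. We will show that
\begin{equation}\label{dichotomy}
\min\{v,\ \#(R\cap I)\}\leq182\,\eta.
\end{equation}
This proves the theorem. Indeed, $\ell=d/20>a/25$, so $g\leq\delta/\omega+3\,\#(R\cap I)$ by Lemma \ref{ends}. Together with \eqref{dichotomy} this gives $\min\{v,g\}\leq\delta/\omega+546\,\eta\leq10^8\delta/\omega$.

\textbf{Finding a period.} Since $\sum_V\alpha(V)a_V=a$, there is a nonempty $W$ with $\alpha(W)>0$ and
\[
\#\big(D_W\cap[0,\tfrac{24}{25}a)\big)+\#\big(D'_W\cap[\tfrac1{25}a,a)\big)\leq\eta\,a_W/a.
\]
Put $N=a_W$ and $T=a/N\geq50$. Call a residue class modulo $N$ \emph{bad} if it meets one of the two sets just counted. There are at most $\eta/T$ bad classes.

In any other class, $z\in E$ implies $z+N\in E$ when $z<\frac{24}{25}a$, and it implies $z-N\in E$ when $z\geq\frac1{25}a$. So such a class is either \emph{empty}, meaning that it misses $E$, or \emph{full}, meaning that all its points in $I$ belong to $E$. Each class has at most $2T$ points in $[0,a)$. To prove \eqref{dichotomy} it is therefore enough to show that there are at most $90\eta/T$ full classes or at most $90\eta/T$ empty classes.

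\textbf{Passing to the cyclic group.} Let $\psi(z)=\operatorname{dist}(z,\Z\setminus I)$, and for a class $r\in\Z_N$ define
\[
\varphi(r)=\sum_{z\in r\cap E}\psi(z).
\]
On empty classes $\varphi=0$. A full class has at least $T/3$ points in $[a/4,3a/4)$, where $\psi\geq a/5$. Hence $\varphi\geq aT/15$ on full classes.

The function $\psi$ is $1$-Lipschitz and bounded by $a$, and each class has at most $T$ points in $I$. If $y\in B_V$, then $0\leq y\leq a_V$, and translation by $y$ maps $E\setminus D_V$ into $E$. Therefore
\begin{equation}\label{phi}
\varphi(r+y)\geq\varphi(r)-e_V(r),\qquad\text{where}\quad e_V(r)=a\,\#(r\cap D_V\cap I)+a_VT.
\end{equation}
For $0<t<aT/30$ put
\[
P_t=\{r:\varphi(r)\leq t\},\qquad \partial_{t,V}=\{r:\varphi(r)-e_V(r)\leq t<\varphi(r)\}.
\]
By \eqref{phi}, $(P_t-B_V)\setminus P_t\subset\partial_{t,V}$.

Fix $V$ with $\alpha(V)>0$, and consider the measure of the set of $t\in(0,aT/30)$ for which $r\in\partial_{t,V}$. It is zero if $r$ is empty, and at most $e_V(r)$ if $r$ is bad. If $r$ is full, then $\varphi(r)-a_VT\geq aT/30$, so the measure is at most $a\,\#(r\cap D_V\cap I)$. Thus the term $a_VT$ is charged only to bad classes, and
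\[
\int_0^{aT/30}\sum_V\alpha(V)\,\#\partial_{t,V}\,dt\leq\sum_V\alpha(V)\big(a\,\#(D_V\cap I)+a_V\eta\big)\leq2a\eta.
\]
Choose $t$ with $\sum_V\alpha(V)\#\partial_{t,V}\leq60\eta/T$. The complement of $P_t$ lies in $\overline E$, so Lemma \ref{cyclic} with $L=[m]$ gives
\[
\min\{\#P_t,\ N-\#P_t\}\leq\frac{60\eta}{T\log2}\leq\frac{90\eta}{T}.
\]
The set $P_t$ contains every empty class and no full class. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Lemma \ref{ends} already has the right constant, so it remains to show that $g_0$ is much smaller than $\delta/\omega$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $c=10^{-8}$ and $c_1=(c/40)^2$. We may assume $g>0$. The hypothesis and Theorem \ref{main} give $g\leq\delta/(c\omega)$. Put $\Lambda=\omega d/\delta$ and $\ell=d/20$. Since $v\leq a$ we have $\Lambda>1/c_1$, and hence
\begin{equation}\label{small}
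2g+\frac{\delta}{\omega}\leq\frac{\ell}{2},\qquad \frac{\ell}{2g}\geq\frac{c\Lambda}{40}\geq\sqrt\Lambda.
\end{equation}

Let $L=[m]\setminus\{1\}$. Every $i\in L$ has $a_i\leq a/2$. Apply Lemma \ref{single} to each of the at most $100$ indices $i\in L$ with $a_i>a/100$. Split the rest of $L$ into at most $101$ sets $K$ with $a_K\leq a/50$, and apply Lemma \ref{windows} to each. This produces a fractional partition $\alpha$ of $L$ with
\begin{equation}\label{half}
\sum_V\alpha(V)\,\#\big(D_V\cap[0,a/2)\big)\leq C_0\,\frac{\delta}{\omega},
\end{equation}
where $C_0$ is an absolute constant.

Let $P=R\cap[0,a/2)$ and $P_0=R\cap[\ell,a/2)$. We claim that
\begin{equation}\label{claim}
\#P_0\,\log\frac{\ell}{2g}\leq C_0\,\frac{\delta}{\omega}.
\end{equation}
We may assume $P_0\neq\varnothing$. Let $X$ be uniform on $P$. If $X\notin P_0$, put $Y=X$. If $X\in P_0$, choose $Y$ uniformly from
\[
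E\cap\big(X-(E_L\cap[0,\ell))\big).
\]
Lemma \ref{single} gives $\#(E_L\cap[0,\ell))\geq\ell-g-\delta/\omega$, and $X-[0,\ell)\subset[0,a)$. So the displayed set has at least $\ell-2g-\delta/\omega\geq\ell/2$ elements, by \eqref{small}.

In both cases $X-Y\in B_L$ and $Y\geq0$. The variable $Y$ takes each value in $P\setminus P_0$ with probability $1/\#P$. With the remaining probability $\#P_0/\#P$ it lies in $E$, where each value has probability at most $2g/(\ell\,\#P)$. Therefore
\[
H(Y)\geq\log\#P+\frac{\#P_0}{\#P}\log\frac{\ell}{2g}.
\]
Apply Lemma \ref{entropy} in $\Z$. The $\xi_i$ are nonnegative, so $X-\sum_{i\in V}\xi_i$ lies between $Y$ and $X$, and hence in $[0,a/2)$. If it is not in $P$, then it is in $E$, and it belongs to $D_V$ because $X\notin E$. Thus \eqref{linear} holds with $\partial_V=D_V\cap[0,a/2)$, and \eqref{half} proves \eqref{claim}.

By reflection, \eqref{claim} also holds with $R\cap[a/2,a-\ell)$ in place of $P_0$. Using \eqref{small}, we get $g_0\leq4C_0\delta/(\omega\log\Lambda)$. Lemma \ref{ends} now proves the theorem with $C=12C_0$.
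\end{proof}

\section{Proof of Theorem \ref{high}}\label{sechigh}

We encode the sets as sparse subsets of the line.

\begin{proof}[Proof of Theorem \ref{high}]
Rotate so that widths are measured along the first coordinate. Approximating from outside and dilating as in Section \ref{notation}, we may assume that each $A_i$ is a finite union of unit lattice cubes. For a positive integer $k$ and a nonempty $S\subset[m]$ put
\[
\Gamma_S=kA_S\cap(\Z^{n-1}\times\R),
\]
where $kA_S$ is the dilate. Then $\Gamma_S=\sum_{i\in S}\Gamma_{\{i\}}$, as one checks on the individual cubes. The set $\Gamma_S$ is a finite union of parallel segments, whose total length is $k^n(|A_S|+o(1))$ as $k\to\infty$.

Fix $k$, and let $\pi(x)=Q^{n-1}x_1+Q^{n-2}x_2+\dots+x_n$. For large $Q$ this linear map is injective on every $\Gamma_S$, and it preserves the lengths of the segments. So the compact sets $\widetilde A_i=\pi(\Gamma_{\{i\}})\subset\R$ have sums $\widetilde A_S=\pi(\Gamma_S)$ whose measures do not depend on $Q$. On the other hand,
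\[
\operatorname{diam}\widetilde A_i=Q^{n-1}(ka_i+o(1))\qquad\text{as }Q\to\infty.
\]
Hence the ratio $d/a$ for the sets $\widetilde A_i$ tends to that for the sets $A_i$, while $|\conv(\widetilde A_{[m]})\setminus\widetilde A_{[m]}|\to\infty$. Apply Theorem \ref{main} to the sets $\widetilde A_i$ and let $Q\to\infty$. Dividing by $k^n$ and letting $k\to\infty$ gives the result.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{entropy}, give the examples of sharpness, and recover Theorem \ref{Meyer}.

\subsection{The entropy inequality}\label{entropyproof}

Pl\"unnecke's inequality for different summands and the family of all $k$-element sets is due to Gyarmati, Matolcsi and Ruzsa \cite{GMR2}. For entropic approaches to such inequalities see \cite{MMT,NNZ}. The last step below is the chain rule argument of Madiman and Tetali \cite{MT}.

\begin{proof}[Proof of Lemma \ref{entropy}]
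Consider all joint laws of $X$ and $\xi=(\xi_i)_{i\in L}\in\prod_{i\in L}B_i$ for which $X$ and $Y=X-\sum_{i\in L}\xi_i$ have the prescribed laws. They form a nonempty compact set. Choose one which maximizes $H(X,\xi)$.

For $V\subset L$ write $\xi_V=(\xi_i)_{i\in V}$ and $Z_V=X-\sum_{i\in V}\xi_i$. The triple $(Z_V,\xi_V,\xi_{L\setminus V})$ carries the same information as $(X,\xi)$. Moreover, $X$ is a function of $(Z_V,\xi_V)$, and $Y$ is a function of $(Z_V,\xi_{L\setminus V})$. Making $\xi_V$ and $\xi_{L\setminus V}$ conditionally independent given $Z_V$ therefore preserves the laws of $X$ and $Y$. It strictly increases the entropy unless they were conditionally independent already, so by maximality they are. Since $H(Z_V,\xi_V)=H(X,\xi_V)$, we obtain
\[
H(Z_V)-H(X)=H(\xi_V\mid X)-H(\xi_V\mid Z_V)=H(\xi_V\mid X)-H(\xi_V\mid Y,\xi_{L\setminus V}).
\]
Write $\xi_{<i}=(\xi_j)_{j\in L,\,j<i}$. By the chain rule, and because conditioning does not increase entropy,
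\[
H(Z_V)-H(X)\geq\sum_{i\in V}\big(H(\xi_i\mid X,\xi_{<i})-H(\xi_i\mid Y,\xi_{<i})\big).
\]
Multiply by $\alpha(V)$ and sum. The right side becomes $H(\xi\mid X)-H(\xi\mid Y)$. This equals $H(Y)-H(X)$, since $H(X,\xi)=H(Y,\xi)$.

Finally, \eqref{linear} follows from $H(Z_V)\leq\log(\#P+\#\partial_V)\leq\log\#P+\#\partial_V/\#P$.
\end{proof}

\subsection{Sharpness}\label{examples}

Let $(\G,\beta)$ be any fractional partition with $\omega>0$, and choose $i\neq j$ with $w_{ij}=\omega$. Since $i$ and $j$ are each covered with weight $1$, we also have $w_{ji}=\omega$. If all the sets other than $A_i$ and $A_j$ are points, then
\[
\delta=\omega\big(|A_i+A_j|-|A_i|-|A_j|\big).
\]

\textbf{The distance to the convex hull.} Take $A_i=A_j=\{0\}\cup[h,1]$ with $0<h\leq1/2$. Then $A_{[m]}$ is a translate of $\{0\}\cup[h,2]$, and $\delta=\omega h$. So
\[
|\conv(A_{[m]})\setminus A_{[m]}|=\delta/\omega,
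\]
while $\omega d/\delta=1/h$ is arbitrarily large. The leading constant in Theorem \ref{sharp} is therefore optimal.

\textbf{The threshold.} In $\R^n$, $n\geq1$, let $k\geq1$ and $0<x\leq1/2$, and take
\[
A_i=\big(\{0,1,\dots,k\}+[0,x]\big)\times[0,1]^{n-1},\qquad A_j=\{0,e_1\}.
\]
With widths measured along $e_1$,
\[
\delta=\omega x,\qquad \frac da\,|A_{[m]}|=\frac{(k+2)x}{k+1+x}\geq x.
\]
For $n=1$ the set $A_{[m]}$ misses measure $(k+1)(1-x)$ of its convex hull, which is arbitrarily large. So the threshold, including the factor $d/a$, is optimal up to an absolute constant.

\textbf{Equal summands.} Take the uniform partition by all $k$-element subsets of $[m]$, where $1\leq k<m$, and let every $A_i$ be $[0,x]\cup\{1\}$ with $x$ small. A sum of $s$ of these sets has measure $s(s+1)x/2$. Hence
\[
\delta=\frac{m(m-k)x}{2}=\frac{m}{m+1}\,\omega\,\frac da\,|A_{[m]}|.
\]
So the threshold has the right order for all $m$ and $k$ also when the summands are equal. The case $m=2$ shows that the best absolute constant in Theorem \ref{main} is at most $2/3$.

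\subsection{The equality conditions}\label{equality}

We deduce the ``only if'' part of Theorem \ref{Meyer}. The converse follows directly from Theorem \ref{BM} and \eqref{gaps}.

Suppose that $\delta=0$, that $|A_{[m]}|>0$, and that the translated partition is not trivial. Delete the sets $A_i$ which are points. Call two remaining indices equivalent if they belong to the same members of $\G$, and replace each equivalence class by the sum of its sets. These operations change the sums $A_S$ only by translations. At least two sets remain, none of them is a point, and the new partition has $\omega>0$.

If $n\geq2$, then $d>0$ in a generic direction, which contradicts Theorem \ref{high}. So $n=1$, and Theorem \ref{main} gives $|\conv(A_{[m]})\setminus A_{[m]}|=0$. By \eqref{gaps} and compactness, $A_S$ is an interval for every $S\in\G$.

\begin{thebibliography}{99}

\bibitem{BM} F. Barthe and M. Madiman. Volumes of subset Minkowski sums and the Lyusternik region. arXiv:2112.06518.

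\bibitem{BMW} S. Bobkov, M. Madiman, and L. Wang. Fractional generalizations of Young and Brunn-Minkowski inequalities. \emph{Contemp. Math.}, 545:35--53, 2011.

\bibitem{deRoton} A. de Roton. Small sumsets in $\R$: a continuous $3k-4$ theorem. arXiv:1605.04597.

\bibitem{FHT} A. Figalli, P. van Hintum, and M. Tiba. Sharp quantitative stability of the Brunn-Minkowski inequality. arXiv:2310.20643.

\bibitem{FLZ} M. Fradelizi, Z. L\'angi, and A. Zvavitch. Volume of the Minkowski sums of star-shaped sets. \emph{Proc. Amer. Math. Soc. Ser. B}, 9, 2022.

\bibitem{FMMZ} M. Fradelizi, M. Madiman, A. Marsiglietti, and A. Zvavitch. The convexification effect of Minkowski summation. \emph{EMS Surv. Math. Sci.}, 5:1--64, 2018.

\bibitem{GMR1} K. Gyarmati, M. Matolcsi, and I. Z. Ruzsa. A superadditivity and submultiplicativity property for cardinalities of sumsets. \emph{Combinatorica}, 30:163--174, 2010.

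\bibitem{GMR2} K. Gyarmati, M. Matolcsi, and I. Z. Ruzsa. Pl\"unnecke's inequality for different summands. arXiv:0810.1488.

\bibitem{JKCP} G. Jakhar, G. R. Kurri, S. Chillara, and V. M. Prabhakaran. Fractional subadditivity of submodular functions: equality conditions and their applications. arXiv:2501.12058.

\bibitem{Kneser} M. Kneser. Summenmengen in lokalkompakten abelschen Gruppen. \emph{Math. Z.}, 66:88--110, 1956.

\bibitem{MMT} M. Madiman, A. Marcus, and P. Tetali. Entropy and set cardinality inequalities for partition-determined functions. \emph{Random Structures Algorithms}, 40:399--424, 2012.

\bibitem{MT} M. Madiman and P. Tetali. Information inequalities for joint distributions, with interpretations and applications. \emph{IEEE Trans. Inform. Theory}, 56:2699--2713, 2010.

\bibitem{Meyer} M. Meyer. Equality conditions for the fractional superadditive volume inequalities. arXiv:2307.07097.

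\bibitem{NNZ} C. Nair, A. Namayandeh, and Z. Zhu. From an entropic inequality for sums in abelian groups to the theorems of Ruzsa and Pl\"unnecke. arXiv:2610.11614.

\bibitem{Ruzsa} I. Z. Ruzsa. Diameter of sets and measure of sumsets. \emph{Monatsh. Math.}, 112:323--328, 1991.

\end{thebibliography}

\end{document}
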